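\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Npos}{\mathbb{N}[t,1-t]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mC}{mC}

\begin{document}

\title{Positivity of cylindric skew Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cylindric skew Hall--Littlewood and $q$-Whittaker functions of Korff are deformations, with one parameter $t$, of the cylindric skew Schur functions. We prove that for all shapes and all $0\le t\le 1$ they are non-negative combinations of the corresponding non-skew functions. The coefficients are the structure constants of Korff's deformed Verlinde algebra. We show that they are polynomials in $t$ and $1-t$ with non-negative integer coefficients, and that each is nonzero exactly when its constant term, a Gromov--Witten invariant of the Grassmannian, is nonzero. The case $t=0$ is McNamara's conjecture, proved by Lee. The proof also gives a subtraction-free algorithm for the coefficients.
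\end{abstract}

\maketitle

\section{Introduction}

Cylindric skew Schur functions count semistandard tableaux drawn on a cylinder. Postnikov \cite{Pos} found that, in a limited number of variables, their Schur coefficients are the Gromov--Witten invariants of the Grassmannian. In infinitely many variables Schur positivity is lost, and McNamara \cite{McN} conjectured that it is restored in the basis of non-skew cylindric Schur functions. Lee \cite{Lee} proved this and identified every coefficient with a Gromov--Witten invariant. Other proofs are due to Korff and Palazzo \cite{KP} and to Dobner \cite{Dob}. Quantum $K$-theory is treated in \cite{GKM}.

Korff \cite{Kor} weighted cylindric tableaux by polynomials in $t$ and obtained cylindric versions of the skew Hall--Littlewood and $q$-Whittaker functions. The Gromov--Witten invariants are then replaced by polynomials, the structure constants of a deformed Verlinde algebra. Korff computes them by a straightening procedure that involves signs. They are known to be non-negative at $t=0$, at $t=1$ \cite{KP}, and in the Pieri cases \cite{Kor,DEZ}. On a sufficiently wide cylinder they are the ordinary Hall--Littlewood structure constants. These are non-negative on $[0,1]$ \cite{Mal,Sch}, and they vanish exactly when the Littlewood--Richardson coefficient does \cite{Kle}. We know of no published positivity result for general shapes and $0<t<1$.

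In this paper we prove positivity for all shapes and all $t\in[0,1]$, and we determine exactly which terms occur. (See Theorem \ref{thm.main}.) Thus the theorem of Lee and the two classical results just quoted are cases of one statement.

The obstacle is that a path model for one factor of a product does not respect the affine wall of the alcove. We therefore merge the two factors, each with $m$ parts, into one weight with $2m$ parts, and use paths for that weight. Projected to $m$ coordinates, these paths can be kept inside the alcove without introducing signs. Merging two partitions goes back to work on Temperley--Lieb immanants \cite{RS,NP} and also underlies Speyer's skeps \cite{Spe}. Our paths are modelled on those of Littelmann \cite{Lit}, Kapovich and Millson \cite{KM} and Schwer \cite{Sch}, and the stretching argument for non-vanishing follows an idea of \cite{KM}. The operators that generate the paths are a form of the twisted Demazure--Lusztig operators of Koncki and Weber \cite{KW}. The merging identity is proved with motivic Chern classes, by an argument close to the Hecke duality of \cite{AMSS}.

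Section 2 defines the functions and states the theorem. Section 3 sets up the operators and the deformed Verlinde algebra. Section 4 proves the merging identity. Section 5 develops the paths and proves Theorem \ref{thm.main}. Section 6 describes the resulting algorithm and gives examples.

\section{Cylindric skew Hall--Littlewood functions}

Fix positive integers $m<n$ and put $k=n-m$. Let $P_{mn}$ be the set of partitions with at most $m$ parts, each at most $k$. Let $\cA$ be the set of weakly decreasing integer sequences $\alpha=(\alpha_i)_{i\in\bZ}$ with $\alpha_{i+m}=\alpha_i-k$, and put $|\alpha|=\alpha_1+\dots+\alpha_m$. For $\lambda\in P_{mn}$ and $r\in\bZ$, define $\lambda[r]\in\cA$ by $\lambda[r]_{i+r}=\lambda_i+r$ for $1\le i\le m$. Each element of $\cA$ arises once in this way. We write $\lambda$ for $\lambda[0]$.

If $\beta_i\le\alpha_i$ for all $i$, then $\alpha/\beta$ is a \emph{cylindric shape}. Its boxes are the pairs $(i,j)$ with $\beta_i<j\le\alpha_i$, taken modulo $(m,-k)$. The shape $\lambda[d]/\mu$ is written $\lambda/d/\mu$. Let $m_j(\alpha)$ be the number of $i\in\bZ$ with $\alpha_i=j$; it depends only on $j$ modulo $k$.

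The shape $\alpha/\beta$ is a \emph{horizontal strip} if $\alpha_i\le\beta_{i-1}$ for all $i$. In that case put
\[\varphi_{\alpha/\beta}=\prod_j\big(1-t^{m_j(\alpha)}\big),\]
the product over those $j\in\bZ/k\bZ$ for which column $j$ contains a box and column $j+1$ does not. The shape is a \emph{vertical strip} if $\alpha_i\le\beta_i+1$ for all $i$. In that case let $r_j$ be the number of boxes in column $j$, and put
\[\psi_{\alpha/\beta}=\prod_{j\in\bZ/k\bZ}\binom{m_j(\alpha)}{r_j}_t .\]

\begin{definition}[\cite{Kor}, up to notation]
The cylindric skew Hall--Littlewood function is
\[Q_{\alpha/\beta}(x;t)=\sum\prod_{i\ge1}\varphi_{\alpha^i/\alpha^{i-1}}\,x_i^{|\alpha^i|-|\alpha^{i-1}|},\]
summed over chains $\beta=\alpha^0,\alpha^1,\dots$ of horizontal strips with $\alpha^i=\alpha$ for large $i$. The cylindric skew $q$-Whittaker function $W_{\alpha/\beta}(x;t)$ is defined likewise, with vertical strips and $\psi$.
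\end{definition}

At $t=0$, $Q_{\alpha/\beta}$ is the cylindric skew Schur function $s_{\alpha/\beta}$, and $W_{\alpha/\beta}$ is that of the transposed shape. Let $C^{\lambda,d}_{\mu,\nu}$ be the coefficient of $q^d\sigma_\lambda$ in the quantum product $\sigma_\mu*\sigma_\nu$ of Schubert classes of $Gr(m,n)$. Lee's theorem \cite{Lee} says that
\[s_{\lambda/d/\mu}=\sum_{e=0}^d\sum_{\nu\in P_{mn}}C^{\lambda,d-e}_{\mu,\nu}\,s_{\nu/e/\emptyset}.\]
The functions $s_{\nu/e/\emptyset}$ are distinct affine Schur functions \cite{Lee}, so they are linearly independent. Hence the $Q_{\nu/e/\emptyset}$ are linearly independent over $\mathbb{Q}(t)$, and so are the $W_{\nu/e/\emptyset}$.

\begin{thm}\label{thm.main}
There are polynomials $c^{\lambda,d}_{\mu,\nu}(t)\in\bZ[t]$, for $\lambda,\mu,\nu\in P_{mn}$ and $d\ge0$, with the following properties.
\begin{enumerate}
\item For every cylindric shape $\lambda/d/\mu$,
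\[Q_{\lambda/d/\mu}(x;t)=\sum_{e=0}^d\sum_{\nu\in P_{mn}}c^{\lambda,d-e}_{\mu,\nu}(t)\,Q_{\nu/e/\emptyset}(x;t),\]
and the same identity holds with $W$ in place of $Q$.
\item $c^{\lambda,d}_{\mu,\nu}(t)\in\Npos$. In particular, both expansions are non-negative for all $0\le t\le1$.
\item $c^{\lambda,d}_{\mu,\nu}(0)=C^{\lambda,d}_{\mu,\nu}$. If this number is zero, then $c^{\lambda,d}_{\mu,\nu}$ is the zero polynomial. Otherwise $c^{\lambda,d}_{\mu,\nu}(t)>0$ for all $0\le t<1$.
\end{enumerate}
\end{thm}

Part (1) and the value at $t=0$ follow readily from the framework of \cite{Kor}, and we derive them in Section 3 for completeness. The new assertions are (2) and the rest of (3). For $m=1$ every coefficient is $0$ or $1$ and the theorem is immediate, so we assume $m\ge2$.

\section{Demazure--Lusztig operators and the deformed Verlinde algebra}

\subsection{Operators with real weights}
A \emph{weight of rank $r\ge 2$} is a real sequence $\eta=(\eta_i)_{i\in\bZ}$ for which $\eta_i-\eta_{i+r}$ does not depend on $i$. This constant is the \emph{level}, and we write $\eta=(\eta_1,\dots,\eta_r;\text{level})$. A weight is \emph{dominant} if it is weakly decreasing, and \emph{integral} if its entries are integers. Thus $\cA$ is the set of dominant integral weights of rank $m$ and level $k$.

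For $i\in\bZ/r\bZ$ put $\partial_i\eta=\eta_i-\eta_{i+1}$. Let $\sigma_i$ be the weight of level zero with entries $1,-1$ in the positions congruent to $i,i+1$, and $0$ elsewhere. The affine symmetric group $\widetilde S_r$ acts by $s_i\eta=\eta-(\partial_i\eta)\sigma_i$. We write $\ell$ for length and $\le$ for the Bruhat order. A \emph{class} is a coset of the lattice spanned by the $\sigma_i$. On a given class, put $\chi_i=1$ if $\partial_i$ takes integer values and $\chi_i=0$ otherwise.

Let $\bK=\mathbb{Q}(t)$. On the group algebra with $\bK$-basis $X^\eta$, define
\begin{equation}\label{eq.T}
T_iX^\eta=X^{s_i\eta}\left(1+(1-t)\frac{X^{\sigma_i}-X^{(\lfloor\partial_i\eta\rfloor+1)\sigma_i}}{1-X^{\sigma_i}}\right).
\end{equation}
Define $U_i$ by the same formula with $\lceil\partial_i\eta\rceil$ in place of $\lfloor\partial_i\eta\rfloor+1$. Both operators send a class to its image under $s_i$. If $\partial_i\eta=0$, then $T_iX^\eta=X^\eta$ and $U_iX^\eta=tX^\eta$. When $\chi_i=1$ they are the usual Demazure--Lusztig operators \cite{Lus}:
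\begin{equation}\label{eq.C}
T_i+t=U_i+1=C_i,\qquad C_if=(1+s_i)\Big(\frac{1-tX^{-\sigma_i}}{1-X^{-\sigma_i}}\,f\Big).
\end{equation}
If $|\partial_i\theta|<1$ and $\partial_i$ takes integer values on the support of $f$, then \eqref{eq.T} gives
\begin{equation}\label{eq.round}
T_i(X^\theta f)=\begin{cases}X^{s_i\theta}\,T_if&\text{if }\partial_i\theta\ge0,\\ X^{s_i\theta}\,U_if&\text{if }\partial_i\theta<0.\end{cases}
\end{equation}

\begin{lemma}\label{lem.rel}
We have $T_i=U_i+(1-t)\chi_i$ and $T_iU_i=U_iT_i=t$, hence $T_i^2=(1-t)\chi_iT_i+t$. The $T_i$ satisfy the braid relations of $\widetilde S_r$, and so do the $U_i$.
\end{lemma}
\begin{proof}
The first identity is clear. The second is standard when $\chi_i=1$, and it follows from \eqref{eq.round} when $\chi_i=0$. Operators with non-adjacent indices clearly commute.

For the remaining relation, write $\eta=\theta+\eta'$, where $\theta$ has level zero and $\theta_j$ is the fractional part of $\eta_j$ for $j=i,i+1,i+2$. By \eqref{eq.round} the relation reduces to
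\[T_i^{p}T_{i+1}^{p'}T_i^{p''}=T_{i+1}^{p''}T_i^{p'}T_{i+1}^{p}\]
for the usual operators. The exponents $p,p',p''\in\{\pm1\}$ record whether $\theta_{i+1}\ge\theta_{i+2}$, $\theta_i\ge\theta_{i+2}$ and $\theta_i\ge\theta_{i+1}$, respectively. This identity holds in the braid group unless $p=p''=-p'$, which transitivity excludes.
\end{proof}

So $T_w$ and $U_w$ are defined for $w\in\widetilde S_r$. For a set $I$ of indices, let $W_I$ be the parabolic subgroup and ${}^IW$ the set of minimal representatives of $W_I\backslash\widetilde S_r$.

\begin{lemma}\label{lem.hybrid}
On each class, $T_w$ is an $\Npos$-combination of the operators $T_xU_u$ with $x\in W_I$, $u\in{}^IW$ and $xu\le w$. The term with $xu=w$ has coefficient $1$, and all terms that occur map into the same class as $T_w$.
\end{lemma}
\begin{proof}
Multiply on the right by one $T_i$ at a time. For $u\in{}^IW$, Lemma \ref{lem.rel} gives
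\[U_uT_i=\begin{cases}U_{us_i}+(1-t)\chi_iU_u&\text{if }u<us_i\in{}^IW,\\ tU_{us_i}&\text{if }us_i<u,\\ T_jU_u&\text{if }us_i=s_ju\text{ with }j\in I.\end{cases}\]
In the last case, expand $T_xT_j$ by the quadratic relation if $xs_j<x$.
\end{proof}

\subsection{The deformed Verlinde algebra}
Let $\cF_k$ be the span of the $X^\beta$ with $\beta$ integral of rank $m$ and level $k$, modulo the images of $T_c-1$ for all $c\in\bZ/m\bZ$. We write $[f]$ for the image of $f$ in $\cF_k$, and use the same brackets at every positive level.

\begin{lemma}\label{lem.basis}
The elements $[X^\alpha]$, $\alpha\in\cA$, form a basis of $\cF_k$. Every $[X^\beta]$ has coordinates in $\bZ[t]$.
\end{lemma}
\begin{proof}
Fix a weight $o$ of level $k$ with all $\partial_co>0$, and measure Euclidean distance in the coordinates $1,\dots,m$. Let $\alpha\in\cA$, and let $w$ be minimal in its coset modulo the stabilizer of $\alpha$. Since $T_cX^\beta$ is supported on the segment from $\beta$ to $s_c\beta$, the element $T_wX^\alpha$ is supported on the convex hull of $\{v\alpha:v\le w\}$. All points of this hull other than $w\alpha$ are strictly closer to $o$ than $w\alpha$. By induction on $\ell(w)$, the coefficient of $X^{w\alpha}$ is $1$. So the $T_wX^\alpha$ form a basis, unitriangular over $\bZ[t]$.

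Clearly $[T_wX^\alpha]=[X^\alpha]$. Conversely, by Lemma \ref{lem.rel}, the linear map sending $T_wX^\alpha$ to a formal symbol $\alpha$ vanishes on the image of each $T_c-1$.
\end{proof}

If $\partial_c\beta<0$, the relation $[T_cX^{s_c\beta}]=[X^{s_c\beta}]$ expresses $[X^\beta]$ through points of the segment from $\beta$ to $s_c\beta$ that are closer to $o$. We call this \emph{straightening}. For $\partial_c\beta=-1$ it reads $[X^\beta]=t[X^{s_c\beta}]$.

Write $y^\kappa=X^{(\kappa;0)}$ for $\kappa\in\bZ^m$. Symmetric Laurent polynomials in $y$ commute with all $T_c$, so they act on $\cF_k$. Put
\[b_\alpha=\prod_{j\in\bZ/k\bZ}[m_j(\alpha)]_t!,\qquad \ket\alpha=[X^\alpha]/b_\alpha .\]
The Hall--Littlewood symmetrizer is
\[\Sym f=\sum_{w\in S_m}w\Big(f\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}\Big)=\sum_{w\in S_m}U_wf .\]
Since $[U_cf]=t[f]$, we have
\begin{equation}\label{eq.sym}
\Sym(f)\,\ket\emptyset=[fX^{\emptyset}].
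\end{equation}
For weakly decreasing $\kappa$, $\Sym(y^\kappa)$ is a nonzero multiple of the Hall--Littlewood polynomial $P_\kappa(y;t)$ \cite[III.2]{Mac}. The multiple is $b_{(\kappa;k)}$ when $\kappa_1-\kappa_m<k$. Hence
\begin{equation}\label{eq.P}
\ket\alpha=P_{(\alpha_1,\dots,\alpha_m)}\ket\emptyset\qquad\text{if }\alpha_1-\alpha_m<k.
\end{equation}

By \eqref{eq.sym} the module $\cF_k$ is cyclic, so it is a commutative algebra with unit $\ket\emptyset$. This is Korff's algebra, with the winding number retained. The shift $(\omega\beta)_i=\beta_{i-1}$ permutes the $T_c$ and fixes symmetric polynomials. So it acts on $\cF_k$ as multiplication by a unit, and $\omega\ket\alpha=\ket{\omega\alpha}$. Define $q_r$ by $\sum_r q_rx^r=\prod_i(1-txy_i)/(1-xy_i)$, and let $e_r$ be the elementary symmetric polynomial in $y$.

\begin{lemma}\label{lem.pieri}
We have $e_r\ket\beta=\sum\psi_{\alpha/\beta}\ket\alpha$, summed over vertical strips of size $r$. For $r<k$ we have $q_r\ket\beta=\sum\varphi_{\alpha/\beta}\ket\alpha$, summed over horizontal strips of size $r$.
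\end{lemma}
\begin{proof}
In $e_r[X^\beta]$, sort each term inside the blocks of equal entries of $\beta$. Each adjacent swap costs a factor $t$, so $[X^\alpha]$ gets the coefficient $\prod_j\binom{m_{j-1}(\beta)}{r_j}_t$. Since $m_j(\beta)-r_{j+1}=m_j(\alpha)-r_j$, multiplying by $b_\alpha/b_\beta$ gives $\psi_{\alpha/\beta}$.

For the second rule, fix $\alpha\in\cA$ with $|\alpha|=|\beta|+r$. As $\sum_{i=1}^m(\beta_{i-1}-\alpha_i)=k-r>0$, we may apply a power of $\omega$ and assume $\alpha_1<\beta_0$. The ordinary Pieri rule \cite[III.5]{Mac} expands $q_rP_\beta$ in the $P_\kappa$ with $\beta_1\le\kappa_1\le\beta_1+r$ and $\beta_i\le\kappa_i\le\beta_{i-1}$ for $2\le i\le m$. The terms with $\kappa_1\ge\beta_0$ lie in the convex set
\[\beta_0\le\kappa_1\le\beta_1+k,\qquad \beta_m\le\kappa_i\le\beta_1\quad(2\le i\le m).\]
This set is stable under $s_c$ for $c\ne1$, and $\partial_1\ge0$ on it. So straightening stays inside it and never produces $\alpha$. If there are terms with $\kappa_1<\beta_0$, then \eqref{eq.P} applies to them and to $\beta$, and their ordinary Pieri coefficients equal $\varphi_{\kappa/\beta}$.
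\end{proof}

The only horizontal strip of size $k$ over $\beta$ is $\omega\beta/\beta$, and it has weight $1$. Put $H(x)=\sum_{r<k}q_rx^r+\omega x^k$. By Lemma \ref{lem.pieri}, $Q_{\alpha/\beta}$ is the coefficient of $\ket\alpha$ in $\prod_iH(x_i)\ket\beta$. Define structure constants by $\ket\beta\ket{\beta'}=\sum_\alpha c^\alpha_{\beta,\beta'}\ket\alpha$. Multiplying the identity $\prod_iH(x_i)\ket\emptyset=\sum_{\beta'}Q_{\beta'/\emptyset}\ket{\beta'}$ by $\ket\beta$ gives
\begin{equation}\label{eq.exp}
Q_{\alpha/\beta}=\sum_{\beta'}c^\alpha_{\beta,\beta'}\,Q_{\beta'/\emptyset}.
\end{equation}
The same argument with $\sum_r e_rx^r$ gives the same identity for $W$.

Put $c^{\lambda,d}_{\mu,\nu}=c^{\lambda[d]}_{\mu,\nu}$. Since $\ket{\lambda[r+1]}=e_m\omega\ket{\lambda[r]}$, we have $c^{\lambda[d]}_{\mu,\nu[e]}=c^{\lambda,d-e}_{\mu,\nu}$. Each $\nu\in P_{mn}$ equals $\omega^j\nu'$, where $j\ge0$ and $\nu'\in P_{mn}$ has all parts less than $k$. By \eqref{eq.P}, multiplication by $\ket\nu$ is then a polynomial in $\omega,e_1,\dots,e_m$ over $\bZ[t]$. So $c^{\lambda,d}_{\mu,\nu}$ lies in $\bZ[t]$ and vanishes for $d<0$. Now \eqref{eq.exp} is Theorem \ref{thm.main}(1).

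At $t=0$, Lemma \ref{lem.pieri} is the quantum Pieri rule \cite{Pos}, so $c^{\lambda,d}_{\mu,\nu}(0)=C^{\lambda,d}_{\mu,\nu}$. Also, at $t=0$ the relations of $\cF_k$ become $[X^\beta]=-[X^{s_c\beta-\sigma_c}]$. By the Kac--Walton formula \cite{Wal}, if $|\alpha|=|\beta|+|\beta'|$, then $c^\alpha_{\beta,\beta'}(0)$ is the level $k$ fusion coefficient of $\mathfrak{sl}_m$.

\section{Merging two partitions}

Write $z^\Lambda=X^{(\Lambda;0)}$ for $\Lambda\in\bZ^{2m}$, and let $\pi$ be the substitution $z_i,z_{i+m}\mapsto y_i$. Write elements of $W_0=S_m\times S_m\subset S_{2m}$ as pairs. Let $\mathcal U$ be the set of minimal representatives of $W_0\backslash S_{2m}$, and let $u_0$ be its longest element. Fix a word with $m$ letters $\mu$ and $m$ letters $\nu$. For $\mu,\nu\in\bZ^m$, let $\Lambda\in\bZ^{2m}$ be their shuffle along this word.

\begin{proposition}\label{prop.merge}
There is a finite family of triples $(v_O,u_O,d_O)\in S_m\times\mathcal U\times\bZ_{\ge0}$, depending only on the word, such that for all $\mu,\nu\in\bZ^m$
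\begin{equation}\label{eq.merge}
\Sym(y^\mu)\Sym(y^\nu)=\sum_Ot^{d_O}\,\Sym\,\pi\big(T_{(v_O,1)}U_{u_O}z^\Lambda\big).
\end{equation}
Moreover, if $u=u_O$ or $u=u_Os_i<u_O$, then some $O'$ has $d_{O'}=0$, $u_{O'}=u$ and $v_{O'}\ge v_O$.
\end{proposition}

We first fix notation for the proof. Let $V=\bC^m$, let $G=GL(V)$ with diagonal torus $\bT$, and put $N=\binom m2$. Let $\cB$ be the variety of complete flags $\cG$ in $V\oplus V$, on which $G$ acts diagonally. Identify the $y_i$ with the weights of $V^*$, and $z_i$ with $(\cG^i/\cG^{i-1})^*$. We extend scalars in $K_\bT(\cB)$ to the field $\bK(y)$. The $z_i^{\pm1}$ generate this algebra, and the pairing $\langle\xi,f\rangle=\chi_\bT(\cB,\xi f)$ is perfect. Let $\cH$ be the Hecke algebra of $S_{2m}$, generated by the operators \eqref{eq.C}. It acts on $K_\bT(\cB)$ on the right by $\langle\xi h,f\rangle=\langle\xi,hf\rangle$. If $p_i$ is the $\mathbb P^1$-bundle that forgets $\cG^i$, then
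\[\xi C_i=\lambda_{-t}(T^*_{p_i})\,p_i^*p_{i*}\xi .\]

We use the equivariant motivic Chern class $\mC$ with parameter $-t$; see \cite{BSY,FRW} and \cite[Section 4]{AMSS}. To a $\bT$-morphism $Z'\to M$, with $M$ smooth and quasi-projective, it assigns a class $\mC(Z'\to M)\in K_\bT(M)[t]$. It has four properties.
\begin{itemize}
\item It is additive under decompositions of $Z'$ into invariant locally closed pieces.
\item It commutes with proper pushforward.
\item $\mC(M\to M)=\lambda_{-t}(T^*M)$.
\item For a smooth equivariant map $p:M'\to M$, we have $\mC(Z'\times_MM'\to M')=\lambda_{-t}(T^*_p)\,p^*\mC(Z'\to M)$.
\end{itemize}

Let $\Delta\subset V\oplus V$ be the diagonal. We need three closed subvarieties of $\cB$, each isomorphic to the $G$-variety of pairs of flags in $V$:
\[Z^+=\{\cG:\cG^m=V\oplus0\},\qquad Z=\{\cG:\cG^m=\Delta\},\qquad Y=\{\cG:\cG^i=F^{j(i)}\oplus F'^{\,i-j(i)}\}.\]
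Here $F,F'$ run over flags in $V$, and $j(i)$ counts the letters $\mu$ among the first $i$ letters of the word. Let $\delta$ be the indicator function of the pairs of equal flags in $Z^+$. Localization gives
\begin{equation}\label{eq.loc}
\langle\mC(1_Y),z^\Lambda\rangle=\Sym(y^\mu)\Sym(y^\nu),\qquad\langle\mC(\delta),f\rangle=\Sym\pi(f).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.merge}]
\emph{Step 1: invariant functions.} Let $K=GL(V)\times GL(V)$. Let $K^+$ be generated by $G$ and the unipotent radical of the stabilizer of $V\oplus0$. Then $1_Y$ is $K$-invariant and $\delta$ is $K^+$-invariant.

Let $H$ be $K$ or $K^+$. It has finitely many orbits on $\cB$. It is the unit group of an algebra, and the stabilizer of a partial flag is the unit group of a subalgebra, hence connected. So over an orbit in the base of $p_i$ there lie at most two orbits that map isomorphically, and one open orbit. For an $H$-invariant function $\phi:\cB\to\bK$, let $\phi C_i$ be its integral along the fibres of $p_i$, where a point has mass $1$ and $\mathbb P^1$ has mass $1+t$. At $t=q$ this is the usual convolution over $\mathbb F_q$, outside finitely many characteristics. Thus $\cH$ acts on invariant functions, and $(\phi U_w)(\cG)$ is the sum of $\phi(\cG')$ over the flags $\cG'$ for which $(\cG',\cG)$ has relative position $w$.

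The four properties of $\mC$ give $\mC(\phi C_i)=\mC(\phi)C_i$ when $\phi$ is the indicator of an orbit that maps isomorphically, or of a full preimage under $p_i$. By additivity, $\mC(\phi h)=\mC(\phi)h$ for all $\phi$ and all $h\in\cH$.

The action map $H\times Z\to\cB$ is smooth, and it is equivariant when $\bT$ acts on $H$ by conjugation. The pullback of $\phi$ along it equals the pullback of $\phi|_Z$ along the projection to $Z$. Apply the fourth property to both maps and restrict to $1\times Z$. The normal bundle of $Z$ is trivial with fibre $\mathfrak g=\operatorname{Lie}G$, so for both choices of $H$ we get
\begin{equation}\label{eq.res}
\mC(\phi)|_Z=\lambda_{-t}(\mathfrak g^*)\,\mC(\phi|_Z).
\end{equation}

\emph{Step 2: a uniqueness principle.} Let $M$ be the space of $\xi\in K_\bT(\cB)$ with $(\xi h)|_Z=0$ for all $h\in\cH$. It is stable under $\cH$ and, by the Bernstein relations, under multiplication by the $z_i^{\pm1}$. Multiplication by $\lambda_{-t}(T^*_{p_i})=1-tz_{i+1}/z_i$ is invertible, since its eigenvalues have the form $1-ty_j/y_{j'}$. So $M$ is stable under every $p_i^*p_{i*}$, and hence under every map $\xi\mapsto\langle\xi,f\rangle g$. These maps span all endomorphisms. Since $1\notin M$, we get $M=0$.

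Together with \eqref{eq.res}, this proves the following. \emph{If $\phi$ is $K$-invariant, $\phi^+$ is $K^+$-invariant, and $(\phi h)|_Z=(\phi^+h)|_Z$ for all $h\in\cH$, then $\mC(\phi)=\mC(\phi^+)$.} For $x\in W_0$, the function $(\phi U_x)|_Z$ depends only on $\phi|_Z$. So it suffices to test $h=U_w$ with $w$ minimal in $wW_0$. These are the elements $w=u^{-1}u_0$ with $u\in\mathcal U$.

\emph{Step 3: the function $\phi^+$.} For $\cG\in\cB$, let $\rho(\cG)\in Z$ be given by the flags that $\cG$ induces on $\Delta$ and on $(V\oplus V)/\Delta$. It is the only point of $Z$ whose position relative to $\cG$ is minimal in its $W_0$-coset. Let $\cB_u$ be the set of $\cG$ for which $(\cG,\rho(\cG))$ has relative position $u^{-1}u_0$. It is an orbit of the stabilizer $P$ of $\Delta$, of codimension $\ell(u)$. The map $\rho$ restricts to a $G$-isomorphism $Z^+\to Z$.

Let $O$ run over the $G$-orbits in $Y$. Define $u_O$ by $O\subset\cB_{u_O}$. The functions $\delta U_{(v,1)}$, $v\in S_m$, are the indicators of the $G$-orbits in $Z^+$. Let $v_O$ label the orbit that $\rho$ maps onto $\rho(O)$. A $G$-orbit of dimension $N+j$ in the variety of pairs of flags has $[m]_q!\,q^j$ points over $\mathbb F_q$. So the fibres of $O\to\rho(O)$ have $q^{g_O}$ points, where $g_O=\dim O-N-\ell(v_O)$. Therefore
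\begin{equation}\label{eq.count}
(1_YU_{u^{-1}u_0})|_Z=\sum_{O:\,u_O=u}t^{g_O}1_{\rho(O)}.
\end{equation}
Put
\[\phi^+=\sum_Ot^{g_O}\,\delta\,U_{(v_O,1)}T_{u_O}.\]
We claim that $(\phi^+U_{u^{-1}u_0})|_Z$ also equals \eqref{eq.count}.

We use the known fact \cite{DL} that $T_xU_w$ lies in the span of the $U_{w'}$ with $w'\le xw$. Here is a proof. Choose $\theta\in[0,1)^{2m}$ with $w\theta$ strictly decreasing. By \eqref{eq.round}, $T_xT_w(X^\theta f)=X^{xw\theta}T_xU_wf$. On the classes involved all $\chi_i$ with $1\le i<2m$ vanish, so $T_xT_w$ is a power of $t$ times $T_{xw}$. By \eqref{eq.round} again, $T_{xw}$ acts on $f$ as a product of operators $T_i$ and $U_i$ along a reduced word of $xw$. This proves the fact.

For $\phi$ supported on $Z^+$, the function $(\phi U_{w'})|_Z$ vanishes unless $w'$ lies in the top coset $W_0u_0$, and $(\phi U_{u_0})|_Z$ is the transport of $\phi$ by $\rho$. For $u',u\in\mathcal U$, the element $u'u^{-1}u_0$ lies in $W_0u_0$ only if $u'=u$. In that case $T_uU_{u^{-1}u_0}$ is $U_{u_0}$ plus terms indexed by $w'<u_0$. The claim follows. By Step 2 and \eqref{eq.loc},
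\begin{equation}\label{eq.dual}
\Sym(y^\mu)\Sym(y^\nu)=\sum_Ot^{g_O}\,\Sym\,\pi\big(U_{(v_O,1)}T_{u_O}z^\Lambda\big).
\end{equation}

\emph{Step 4: conclusion.} Invert $t$ and all the variables. This turns $\Sym$, $U_i$, $T_i$ into $t^{-N}\Sym$, $t^{-1}T_i$, $t^{-1}U_i$. Applied to \eqref{eq.dual} for $-\mu,-\nu$, it gives \eqref{eq.merge} with
\[d_O=2N-\ell(u_O)-\dim O .\]

The variety $Y$ is a $K$-orbit, and $\operatorname{Lie}P+\operatorname{Lie}K=\mathfrak{gl}(V\oplus V)$. So $P\times Y\to\cB$ is smooth. Hence $Y\cap\cB_u$ has pure dimension $2N-\ell(u)$ and is dense in $Y\cap\overline{\cB_u}$. In particular $d_O\ge0$.

If $u=u_O$ or $u=u_Os_i<u_O$, then $O\subset\overline{\cB_u}$. So $O$ lies in the closure of an orbit $O'\subset\cB_u$ with $d_{O'}=0$. The map $\rho$ is continuous on $\cB_u\cup\cB_{u_O}$. Indeed, in the second case this set is the preimage of one $P$-orbit under $p_i$, and $\rho$ factors through $p_i$ on it. Thus $\rho(O)\subset\overline{\rho(O')}$, that is, $v_O\le v_{O'}$.
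\end{proof}

\section{Combinatorics on folded paths}

Extend $\pi$ to all weights of rank $2m$ by $(\pi\eta)_i=\eta_i+\eta_{i+m}$. Then $\pi\eta$ has rank $m$ and the same level as $\eta$, and
\[\partial_c\pi\eta=\partial_c\eta+\partial_{c+m}\eta,\qquad\pi\sigma_c=\pi\sigma_{c+m}=\sigma_c .\]
So each wall in rank $m$, including the affine one, corresponds to two commuting reflections $s_c,s_{c+m}$ in rank $2m$. The next lemma says that on the wall their operators are interchangeable.

\begin{lemma}\label{lem.wall}
Let $\kappa$ have rank $m$ with $\partial_c\kappa=0$, and let $\eta$ have rank $2m$. Suppose that $\beta=\kappa+\pi(s_c\eta)$ is integral of positive level. Then so is $\kappa+\pi(s_{c+m}\eta)$, and
\[[X^\kappa\pi(T_cX^\eta)]=[X^\kappa\pi(T_{c+m}X^\eta)].\]
The same holds with $U$ in place of $T$.
\end{lemma}
\begin{proof}
Put $p=\partial_c\eta$, $p'=\partial_{c+m}\eta$ and $\zeta=X^{\sigma_c}$ (in rank $m$). Then $j=p'-p=\partial_c\beta$ is an integer, and $\kappa+\pi(s_{c+m}\eta)=s_c\beta$. Using $\lfloor p'\rfloor=\lfloor p\rfloor+j$ in \eqref{eq.T}, we get
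\[X^\kappa\pi\big((T_{c+m}-T_c)X^\eta\big)=X^\beta\Big(\zeta^{-j}-1+(1-t)\frac{\zeta^{1-j}-\zeta}{1-\zeta}\Big)=(T_c-1)X^\beta .\]
Since $p$ and $p'$ are both integers or both not, $U_{c+m}-U_c$ and $T_{c+m}-T_c$ agree on $X^\eta$.
\end{proof}

Fix a dominant integral weight $\gamma$ of rank $2m$. From now on, all elements of $\widetilde S_{2m}$ have length at most $m(2m-1)$; none of our operations increases length. Let $D$ be a positive common multiple of the nonzero integers among the $\partial_i(v\gamma)$ and $\partial_c\pi(v\gamma)$, for all such $v$. Put $\epsilon=1/D$.

Let $\kappa$ be dominant of rank $m$ and positive level, and let $s\in\epsilon\bZ_{\ge0}$. Whenever $\kappa+s\pi(w\gamma)$ is integral, define
\[A(\kappa,w,s)=[X^\kappa\pi(U_wX^{s\gamma})],\qquad B(\kappa,w,s)=[X^\kappa\pi(T_wX^{s\gamma})].\]
One should think of a path at the point $\kappa$, with direction $\pi(w\gamma)$ and remaining time $s$.

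The set $J=\{c:\partial_c\kappa=0\}$ is a proper subset of $\bZ/m\bZ$. Its preimage $I$ in $\bZ/2m\bZ$ is a union $J'\sqcup(J'+m)$ of two mutually non-adjacent copies of $J$. So $W_I=W_J\times W_J$, and every $v$ is uniquely $(a,b)u$ with $a,b\in W_J$ and $u\in{}^IW$. We say that $v$ is
\begin{itemize}
\item \emph{reduced} at $\kappa$ if $\ell(b^{-1}a)=\ell(a)+\ell(b)$, and its \emph{type} is then $(b^{-1}a,u)$;
\item \emph{inward} at $\kappa$ if $\partial_c\pi(v\gamma)\ge0$ for all $c\in J$;
\item \emph{minimal} if it is shortest in its coset modulo the stabilizer of $\gamma$.
\end{itemize}
Lemma \ref{lem.wall} lets us move the letters of $b$ to the first factor, one at a time. Thus
\begin{equation}\label{eq.move}
[X^\kappa\pi(T_{(a,b)}f)]=[X^\kappa\pi(T_{(b^{-1},1)}T_{(a,1)}f)],
\end{equation}
and likewise for $U$. In particular, for reduced $v$ the element $A(\kappa,v,s)$ depends only on the type of $v$.

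Call a set $\cS$ of types \emph{closed} if, together with $(x,u)$, it contains $(x',u)$ for all $x'\le x$ and $(x,us_i)$ for all $us_i<u$. Let $*$ denote the Demazure product. For any $w$, the set
\[\cS(w)=\{(x,u):x\le b^{-1}*a\text{ for some }(a,b)u\le w\}\]
is closed. It depends on $\kappa$ only through $J$.

\begin{lemma}\label{lem.expand}
We have $B(\kappa,w,s)=\sum c_{x,u}\,A(\kappa,(x,1)u,s)$, summed over $(x,u)\in\cS(w)$, with $c_{x,u}\in\Npos$. Moreover:
\begin{enumerate}
\item if $s$ is an integer, then $c_{x,u}(0)\ge1$ for all $(x,u)\in\cS(w)$;
\item if $w$ is reduced of type $(x,u)$, then $c_{x,u}(0)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $T_w$ in the $T_{(a,b)}U_u$ by Lemma \ref{lem.hybrid}, and apply \eqref{eq.move}. Expand $T_{(b^{-1},1)}T_{(a,1)}$ in the $T_{(x,1)}$ by Lemma \ref{lem.rel}. Expand these in the $U_{(x,1)}$ by Lemma \ref{lem.hybrid} with empty index set. All coefficients lie in $\Npos$, and only $x\le b^{-1}*a$ occur. Following the top terms gives (2).

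If $s$ is an integer, all $\chi_i$ equal $1$ and the expansions take place in the Hecke algebra. There, at $t=0$, we have $T_w=\sum_{v\le w}U_v$ and $T_xT_{x'}=T_{x*x'}$. So for each $(a,b)u\le w$, some $T_{(a',b')}U_u$ with $(a',b')\ge(a,b)$ survives at $t=0$. It produces every $x\le b'^{-1}*a'$, and (1) follows.
\end{proof}

\begin{lemma}\label{lem.turn}
Let $v$ be reduced at $\kappa$, with type in a closed set $\cS$. Then $A(\kappa,v,s)=t^jA(\kappa,v',s)$ for some $j\ge0$ and some $v'$ that is minimal, inward and reduced, with type in $\cS$.
\end{lemma}
\begin{proof}
Write $v=(a,b)u$, and suppose that $\partial_c\pi(v\gamma)<0$ for some $c\in J$. Then $\partial_c(v\gamma)$ or $\partial_{c+m}(v\gamma)$ is negative, so $s_ca<a$ or $s_cb<b$. Not both hold, because $v$ is reduced. Hence $(s_ca,s_cb)u$ is reduced of the same type, and its direction is $s_c\pi(v\gamma)$. After finitely many such replacements $v$ is inward.

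If $v$ is not minimal, then $vs_i<v$ for some $s_i$ fixing $\gamma$, and $A(\kappa,v,s)=tA(\kappa,vs_i,s)$. The direction is unchanged. Passing to $vs_i$ removes a last letter from one of $u$, $a$, $b$. So $vs_i$ is reduced and its type lies in $\cS$. Repeat until $v$ is minimal.
\end{proof}

\begin{lemma}\label{lem.step}
Let $v$ be minimal and inward at $\kappa$. Then $v$ is reduced at $\kappa$. If $s>0$, then $\kappa'=\kappa+\epsilon\pi(v\gamma)$ is dominant of positive level, and
\[A(\kappa,v,s)=B(\kappa',v,s-\epsilon).\]
\end{lemma}
\begin{proof}
If $v=(a,b)u$ is not reduced, some reflection of $W_J$ shortens both $a$ and $b$ from the left. Say it exchanges positions $i<i'$ with $i,\dots,i'-1\in J$. By minimality, $(v\gamma)_i<(v\gamma)_{i'}$ and $(v\gamma)_{i+m}<(v\gamma)_{i'+m}$. Adding these inequalities contradicts inwardness.

Suppose that $p=\partial_c\pi(v\gamma)$ is negative. Then $c\notin J$, so $\partial_c\kappa>0$. Also $\partial_c\kappa\in-sp+\bZ\subset\epsilon p\bZ$, because $p$ divides $D$. Thus $\partial_c\kappa'\ge0$, and $\kappa'$ is dominant. Its level is at least that of $\kappa$.

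It remains to show that $U_vX^{s\gamma}=X^{\epsilon v\gamma}\,T_vX^{(s-\epsilon)\gamma}$. We use induction on $\ell(v)$. Write $v=s_iv'>v'$. Then $v'$ is minimal, and $p=\partial_i(v'\gamma)$ is positive. For $\eta$ in the class of $(s-\epsilon)v'\gamma$ we have $\partial_i\eta\in\epsilon p\bZ$. Since $\epsilon p\bZ\supset\bZ$, this gives $\lceil\partial_i\eta+\epsilon p\rceil=\lfloor\partial_i\eta\rfloor+1$. Hence $U_iX^{\epsilon v'\gamma+\eta}=X^{\epsilon v\gamma}\,T_iX^\eta$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop.pos}
Every $B(\kappa,w,s)$, and every $A(\kappa,v,s)$ with $v$ reduced at $\kappa$, is an $\Npos$-combination of the basis elements $[X^\alpha]$ with $\alpha$ dominant.
\end{proposition}
\begin{proof}
For $s=0$ these elements are $[X^\kappa]$ and $t^{\ell(v)}[X^\kappa]$. For $s>0$, apply Lemmas \ref{lem.expand}, \ref{lem.turn} and \ref{lem.step}, and use induction on $s$.
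\end{proof}

To prove part (3) we need Belkale's saturation theorem \cite{Bel}. It concerns dominant weights $\mu,\nu,\alpha$ of $\mathfrak{sl}_m$ at level $k$, with $\mu+\nu-\alpha$ in the root lattice. If the fusion coefficient of $(D\mu,D\nu;D\alpha)$ at level $Dk$ is nonzero for some $D\ge1$, then the fusion coefficient of $(\mu,\nu;\alpha)$ at level $k$ is nonzero.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Part (1), the integrality of the coefficients and their values at $t=0$ were proved in Section 3. Applying powers of $\omega$, it suffices to study $c^\alpha_{\mu,\nu}$ when $\mu$ and $\nu$ have all parts in $[0,k-1]$. Choose the word of Section 4 so that the shuffle $\Lambda$ is weakly decreasing. Then $\gamma=(\Lambda;k-1)$ is dominant. Put $\kappa_0=(0,\dots,0;1)$, for which $W_I=W_0$.

By \eqref{eq.P}, \eqref{eq.merge} and \eqref{eq.sym},
\[b_\mu b_\nu\ket\mu\ket\nu=\sum_Ot^{d_O}\big[X^{\kappa_0}\pi(T_{(v_O,1)}U_{u_O}X^\gamma)\big].\]
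Expanding each $T_{(v_O,1)}$ in the $U_{(x,1)}$ gives
\begin{equation}\label{eq.start}
b_\mu b_\nu\ket\mu\ket\nu=\sum_{(x,u)\in\cS_0}c_{x,u}\,A(\kappa_0,(x,1)u,1),
\end{equation}
where $c_{x,u}\in\Npos$ and $\cS_0$ is the set of all $(x,u_O)$ with $x\le v_O$. By the last assertion of Proposition \ref{prop.merge}, $\cS_0$ is closed and $c_{x,u}(0)\ge1$ on all of $\cS_0$. By Proposition \ref{prop.pos},
\begin{equation}\label{eq.pos}
b_\mu b_\nu\,c^\alpha_{\mu,\nu}/b_\alpha\in\Npos .
\end{equation}
So $c^\alpha_{\mu,\nu}$ is either zero or strictly positive on $(0,1)$.

Suppose that $c^\alpha_{\mu,\nu}\ne0$. We show that $c^\alpha_{\mu,\nu}(0)\ne0$. Some branch of the induction in Proposition \ref{prop.pos} ends at $\alpha$. So there are dominant weights $\kappa_0,\kappa_1,\dots,\kappa_D=\alpha$ and elements $v_0,\dots,v_{D-1}$ such that
\begin{itemize}
\item $\kappa_{j+1}=\kappa_j+\epsilon\pi(v_j\gamma)$;
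\item $v_j$ is minimal, and is inward and reduced at $\kappa_j$;
\item the type of $v_0$ lies in $\cS_0$, and for $j>0$ the type of $v_j$ lies in $\cS(v_{j-1})$.
\end{itemize}
We follow the same path, stretched by the factor $D$, in $\cF_{Dk}$. Write $f\succeq g$ if $f-g$ has non-negative coordinates at $t=0$. By Proposition \ref{prop.pos}, terms may be discarded from the expansions above in the sense of $\succeq$.

Formula \eqref{eq.start} holds for $D\mu,D\nu$ with the same coefficients, with $D\kappa_0$ in place of $\kappa_0$ and $s=D$. Hence $\ket{D\mu}\ket{D\nu}\succeq A(D\kappa_0,v_0,D)$. The segment from $D\kappa_j$ to $D\kappa_{j+1}$ is dominant, so $v_j$ is inward at each of its points other than the last. Using Lemma \ref{lem.step} and Lemma \ref{lem.expand}(2) alternately along this segment gives
\[A(D\kappa_j,v_j,D-j)\succeq B(D\kappa_{j+1},v_j,D-j-1).\]
The remaining time is now an integer. So for $j+1<D$, Lemma \ref{lem.expand}(1) gives
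\[B(D\kappa_{j+1},v_j,D-j-1)\succeq A(D\kappa_{j+1},v_{j+1},D-j-1).\]
Chaining these inequalities yields $\ket{D\mu}\ket{D\nu}\succeq[X^{D\alpha}]$. Thus the fusion coefficient of $(D\mu,D\nu;D\alpha)$ at level $Dk$ is nonzero. Since $|\alpha|=|\mu|+|\nu|$, Belkale's theorem gives $c^\alpha_{\mu,\nu}(0)\ne0$. This proves (3).

Finally, a nonzero $c^\alpha_{\mu,\nu}$ equals $(1-t)^jg(t)$, where $g\in\bZ[t]$ is strictly positive on $[0,1]$. For $M\ge\deg g$, write $g=\sum_ig_it^i(1-t)^{M-i}$; the $g_i$ are integers. By P\'olya's theorem on positive forms they are non-negative for large $M$. This proves (2).
\end{proof}

\section{An algorithm for the coefficients}

The proof computes the polynomial \eqref{eq.pos} without subtraction. Start from \eqref{eq.start}, whose terms come from the $m!$ relative positions of two flags. Turn each direction inward by Lemma \ref{lem.turn}, advance by Lemma \ref{lem.step}, branch by Lemma \ref{lem.expand}, and repeat until $s=0$. Each branch contributes a monomial in $t$ and $1-t$ to its endpoint.

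\begin{example}
Let $m=2$, $k=4$ and $\mu=\nu=(3,0)$, so that $\gamma=(3,3,0,0;3)$. For the word $\mu\nu\mu\nu$, the two terms of \eqref{eq.merge} are $T_1$ and $U_2$, both with $d_O=0$. The first contributes $[X^{(3,3;4)}]$.

The second leaves $\kappa_0=(0,0;1)$ in the direction $\pi(s_2\gamma)=(6,0;3)$. Nothing branches until $s=2/3$, when the path reaches the affine wall at $(2,0;2)$. There $T_2=U_2+(1-t)$. Lemma \ref{lem.wall} replaces $U_2$ by $U_0$, which acts on $X^{s\gamma}$ by $t$. Both branches end at $(4,2;4)$, with weights $t$ and $1-t$. Hence
\[\ket{(3,0)}\ket{(3,0)}=(1+t)\ket{(3,3)}+\ket{(4,2)}.\]
Straightening $P_{(3,0)}^2$ directly would create a multiple of $\ket{(5,1)}$ and then cancel it.
\end{example}

\begin{example}\label{ex.range}
Let $m=k=3$. In three variables, $P_{(2,1)}^2$ contains $P_{(4,2)}$ with coefficient $1$ and $P_{(3,2,1)}$ with coefficient $2+t-t^2$. Only $(4,2,0)$ needs straightening, and $[X^{(4,2,0;3)}]=t[X^{(3,2,1;3)}]$. Therefore
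\[c^{(3,2,1),0}_{(2,1),(2,1)}(t)=2+2t-t^2=2+t+t(1-t).\]
\end{example}

\section{Concluding remark}

Theorem \ref{thm.main}(2) does not extend to any $t>1$, since $1-t$ occurs as a coefficient, for instance in $P_{(2)}^2$ on a wide cylinder. Nor does it extend to all of $(-1,1)$, since the polynomial in Example \ref{ex.range} is negative for $t<1-\sqrt3$. We do not know whether positivity for all shapes persists for small negative $t$.

Two larger questions remain open here. The fusion ring also has Macdonald and elliptic deformations \cite{DG}. Positivity for these should specialize to positivity of the Jack structure constants, and our method does not reach it. The Hall--Littlewood deformation exists for other root systems as well \cite{DEZ}, but our merging identity relies on the embedding $GL_m\times GL_m\subset GL_{2m}$, and we have no substitute for it in other types.

\end{document}
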